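# Cartesian tree matching from two exact matches and one counting argument

Claude

*Autonomous unpublished manuscript*

## Abstract

Park, Amir, Landau and Park characterised Cartesian trees by parent distances and derived algorithms for single-pattern matching, multiple-pattern matching and indexing. We give short proofs of all four results. Single-pattern matching reduces to two instances of ordinary exact matching. A count of the missing suffix links shows that McCreight's method builds the Cartesian suffix tree in linear time, without the Cole–Hariharan machinery. Multiple-pattern matching follows as a corollary. The proofs also replace both randomized linear bounds by deterministic ones.

## 1. The theorem and its background

Letters come from a totally ordered set and can be compared in constant time. We work on a word RAM and count working space in words. Texts and patterns are nonempty.

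Write a nonempty string as $S=LxR$, where $x$ is its leftmost minimum, and call position $|L|+1$ the *root* of $S$. The *Cartesian tree* $CT(S)$ is the unlabelled binary tree with left subtree $CT(L)$ and right subtree $CT(R)$. The empty string has the empty tree. Write $S\approx S'$ if $CT(S)=CT(S')$. An *occurrence* of a pattern $P$ in a text $T$ is the starting position of a substring $W\approx P$.

The *parent distance* $PD_S[j]$ is $j-t$ for the largest $t<j$ with $S[t]\le S[j]$, and is $0$ if there is no such $t$. The *Cartesian suffix tree* of $T[1..n]$ is the compacted trie of the strings $PD_{T[i+1..n]}\cdot(-1)$ for $0\le i\le n$. Each edge label is stored as a suffix number and two positions.

**Theorem.** The following statements hold, with all bounds deterministic and worst-case.

- **(A)** $S\approx S'$ if and only if $PD_S=PD_{S'}$.
- **(B)** All occurrences of a pattern of length $m$ in a text of length $n$ can be found in $O(n+m)$ time and $O(m)$ space.
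- **(C)** The Cartesian suffix tree can be built in $O(n)$ time and space. Given a pattern of length $m$, it finds an occurrence, if one exists, in $O(m)$ time, and all $\mathit{occ}$ occurrences in $O(m+\mathit{occ})$ time.
- **(D)** Given $k$ patterns of total length $m$, all text positions where some pattern occurs can be found in $O(n+m)$ time and $O(m)$ space. Listing all pairs (pattern, occurrence) costs $O(1)$ extra time per pair.

Part (A) is Theorem 1 of Park et al. [1]. Parts (B)–(D) contain their three algorithmic results.

### Previous proofs

**Part (A).** The proof in [1] appends one letter at a time and follows the changes to the tree, with cases in both directions. Charalampopoulos, Ellert and Mohamed [2] remark, without details, that parent distances describe left subtrees and so allow a recursive reconstruction. Encoding a binary tree by its left-subtree sizes goes back to Pallo [3].

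**Part (B).** The proof in [1] adapts the Knuth–Morris–Pratt algorithm, using a Cartesian failure function and a deque. Song et al. [4] remove the deque by means of parent and child tables and an extension theorem, but keep the Cartesian failure function. The problem collection [5, Problem 145] also uses an adapted border table.

**Part (C).** Some nodes of the Cartesian suffix tree have no suffix link. Park et al. therefore invoke the general construction of Cole and Hariharan [6], which adds back-propagation and a hashing scheme to McCreight's algorithm [7]. This gives randomized $O(n)$ time or deterministic $O(n\log n)$ time. Nishimoto et al. [8] show that this tree answers queries in $O(m\log m+\mathit{occ})$ time. They also build a different index in $O(n\log\sigma)$ time for alphabet size $\sigma$. The compact index of Kim and Cho [9] counts occurrences in $O(m)$ time.

**Part (D).** An adapted Aho–Corasick automaton gives deterministic $O((n+m)\log k)$ time or randomized $O(n+m)$ time [1]. The former is still the bound quoted in [2].

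### What is new

1. **A reduction to exact matching** (Lemma 2). Every instance of (B) splits into two ordinary string matching instances. No failure function has to be adapted or proved correct again.
2. **A count of the missing links** (Lemma 4). Summed over all suffixes, only $O(n)$ nodes on their paths can lack a link. It is therefore affordable simply to walk past these nodes. The resulting proof of (C) uses no back-propagation, hashing or balanced search trees, and (D) needs no automaton.
3. **Deterministic linear time** for the construction in (C) and for (D). To my knowledge these bounds are new.

Several ingredients are known. The proof of (A) is a complete version of the recursive idea in [2, 3]. That distance arrays are local when the minimum is at one end of a substring is used in [2] to study periodic patterns. The first case of Lemma 4 is the count of "front pointers" in [8]. The insertion procedure follows McCreight [7], with a climb to a linked ancestor as in [6], on a binary trie in the style of Morrison [10]. Unary coding of a different Cartesian tree encoding is used in [9].

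The only result used without proof is classical: the exact occurrences of one string in another can be found in time and space linear in their total length, using only equality tests on symbols [11]. It is used only for (B).

Our matchers report occurrences block by block, whereas the automata of [1] report them letter by letter. We do not address the remark, made without proof in [1], that the tree can also be built online.

## 2. Two distance arrays, and the proof of (A)

Put sentinels $S[0]=S[|S|+1]=-\infty$. For $1\le j\le |S|$ define

$$
\lambda_S[j]=\min\{a\ge1: S[j-a]\le S[j]\},\qquad
\rho_S[j]=\min\{a\ge1: S[j+a]<S[j]\}.
$$

Let $S=LxR$ as above. The letter $x$ acts as a sentinel for leftward searches from $R$ and for rightward searches from $L$. Both searches from $x$ run to the sentinels. Hence, with dots denoting concatenation,

$$
\lambda_S=\lambda_L\cdot(|L|+1)\cdot\lambda_R,\qquad
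\rho_S=\rho_L\cdot(|R|+1)\cdot\rho_R. \tag{1}
$$

In particular,

$$
\text{the root is the last } j \text{ with } \lambda_S[j]=j,
\text{ and the first } j \text{ with } \rho_S[j]=|S|+1-j. \tag{2}
$$

**Lemma 1.** Each of $CT(S)$, $\lambda_S$ and $\rho_S$ determines the other two.

*Proof.* Induct on $|S|$, the empty case being trivial. By (1) and (2), knowing $\lambda_S$ is equivalent to knowing the pair $(\lambda_L,\lambda_R)$. By induction this is equivalent to knowing $(CT(L),CT(R))$, that is, $CT(S)$. The same argument applies to $\rho_S$. ∎

**Proof of (A).** We have $1\le\lambda_S[j]\le j$ and $PD_S[j]=\lambda_S[j]\bmod j$. So $PD_S$ and $\lambda_S$ determine each other, and Lemma 1 applies. ∎

The algorithms need two more facts. First, passing to a substring only moves the sentinels closer. For $W=T[i+1..i+m]$ the entries are therefore *capped*:

$$
\lambda_W[j]=\min(\lambda_T[i+j],\,j),\qquad
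\rho_W[j]=\min(\rho_T[i+j],\,m+1-j). \tag{3}
$$

Second, the usual stack scan computes both arrays in linear time. Start with position $0$ on the stack. For $j=1,\dots,|S|+1$, pop the top position $t$ as long as $S[t]>S[j]$, setting $\rho_S[t]=j-t$. Then, if $j\le|S|$, set $\lambda_S[j]=j-\mathit{top}$ and push $j$. The stack holds exactly the positions not yet followed by a smaller letter, and their letters are nondecreasing, which gives correctness. Each position is pushed once.

## 3. One pattern is two exact matches

**Lemma 2.** Let $P=LxR$ have length $m$ and root $q$, and let $W=T[i+1..i+m]$. Then $W\approx P$ if and only if

$$
\rho_T[i+1..i+q-1]=\rho_L\quad\text{and}\quad \lambda_T[i+q+1..i+m]=\lambda_R .
$$

*Proof.* By (1), $\rho_L=\rho_P[1..q-1]$ and $\lambda_R=\lambda_P[q+1..m]$. By (2), all these entries are strictly below the caps in (3). A capped number equals a value below its cap exactly when the uncapped number does. So the stated condition is equivalent to

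$$
\rho_W[1..q-1]=\rho_P[1..q-1]\quad\text{and}\quad
\lambda_W[q+1..m]=\lambda_P[q+1..m]. \tag{4}
$$

If $W\approx P$, then (4) holds by Lemma 1.

Conversely, assume (4). By (2), the first equality shows that the root of $W$ is not before $q$, and the second shows that it is not after $q$. Split $W=L'x'R'$ at its root $q$. By (1), condition (4) says that $\rho_{L'}=\rho_L$ and $\lambda_{R'}=\lambda_R$. Lemma 1 gives $L'\approx L$ and $R'\approx R$, so $W\approx P$. ∎

For example, the head-and-shoulders pattern $(6,2,5,1,4,3,7)$ of [1] has $\rho_L=\lambda_R=(1,2,1)$. It is centred at a text position exactly when $\rho_T$ reads $1,2,1$ just before that position and $\lambda_T$ reads $1,2,1$ just after it.

**Proof of (B).** Mark the exact occurrences of $\rho_L$ in $\rho_T$ and of $\lambda_R$ in $\lambda_T$, where an empty string occurs everywhere. Lemma 2 then decides each position in constant time. This takes $O(n+m)$ time and space.

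To reduce the space, treat the *blocks* $T[cm+1..\min(cm+2m,n)]$, for $0\le c<\lceil n/m\rceil$, one at a time as separate texts. Each block reports the occurrences starting in its first $m$ positions, and costs $O(m)$ time and space. ∎

## 4. The Cartesian suffix tree

For $0\le i\le n$, let $s_i$ be $\lambda_{T[i+1..n]}$ followed by the end marker $0$. Set $\lambda_T[n+1]=0$. By (3), for $1\le d\le n+1-i$,

$$
s_i[d]=\min(\lambda_T[i+d],\,d). \tag{5}
$$

Thus any symbol is available in constant time, and for $d\ge2$,

$$
s_{i+1}[d-1]=\min(s_i[d],\,d-1). \tag{6}
$$

At each index $d$, renaming $0$ to $-1$ and $d$ to $0$ turns $s_i$ into $PD_{T[i+1..n]}\cdot(-1)$. This renaming is injective, so it suffices to build the compacted trie of the $s_i$.

### 4.1 Good and bad forks

To give every internal node just two children, write each symbol $a$ in unary as $1^a0$. This turns $s_i$ into a binary word $w_i$, which is never stored. No $w_i$ is a prefix of another. We have $w_n=0$, and every other $w_i$ begins with $10$.

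A prefix of $w_i$ consisting of $d-1$ whole symbols followed by $r$ ones has *place* $(d,r)$. Along a word, places increase lexicographically. The bit of $w_i$ after place $(d,r)$ is $1$ exactly when $s_i[d]>r$.

A *fork* is a longest common prefix $\operatorname{lcp}(w_i,w_j)$ with $i\ne j$. If $s_i$ and $s_j$ first differ at index $d$, this fork has place $(d,r)$, where

$$
r=\min(s_i[d],s_j[d])\le d-1 .
$$

Call the fork *bad* if $r=d-1$, and *good* otherwise. The only fork with $d=1$ is the empty word, and it is bad.

Let $u$ be a nonempty fork with place $(d,r)$, and let it be a prefix of $w_i$. Define $\operatorname{link}(u)$ to be the prefix of $w_{i+1}$ with place $(d-1,r)$. By (6), this prefix exists and does not depend on the choice of $i$.

**Lemma 3.** If $u=\operatorname{lcp}(w_i,w_j)$ is good, then $\operatorname{link}(u)=\operatorname{lcp}(w_{i+1},w_{j+1})$.

*Proof.* One of $s_i[d],s_j[d]$ equals $r$, and the other is larger. Since $r<d-1$, this remains true after capping both at $d-1$. So $w_{i+1}$ and $w_{j+1}$ continue with different bits after their common prefix $\operatorname{link}(u)$. ∎

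**Lemma 4.** Let $b_i$ be the number of bad forks that are prefixes of $w_i$. Then $b_0+\dots+b_{n-1}\le3n$.

*Proof.* The empty fork contributes $n$. Let $u$ be a nonempty bad fork that is a prefix of $w_i$, with place $(d,d-1)$. Then $s_i[d]$ is $d-1$ or $d$.

If $s_i[d]=d-1$, then $\lambda_T[i+d]=d-1\ge1$ by (5). So the text position $i+d$ determines both $d$ and $i$. This case arises at most $n$ times in total.

If $s_i[d]=d$, choose $j$ such that $u0$ is a prefix of $w_j$. Then $s_j[d]=d-1$, so

$$
T[j+1]\le T[j+d]<T[j+e]\qquad\text{for }1<e<d.
$$

Hence $s_i[e]=s_j[e]<e$ for $1<e<d$. Thus $d$ is the least index greater than $1$ with $s_i[d]=d$. This case arises at most once for each $i$. ∎

### 4.2 Construction

Let $Q_i$ be the compacted trie of $w_n,w_0,w_1,\dots,w_i$. Its internal nodes are forks. Each node stores its parent, its children, its place, and the index of one word of which it is a prefix.

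The trie $Q_0$ has two leaves and a root $h_0$, the empty fork. For $i\ge1$, inserting $w_i$ creates one leaf and one fork $h_i$. This fork is the longest prefix that $w_i$ shares with a word already present. Let $(d_i,r_i)$ be the place of $h_i$.

We maintain the following invariant, which is vacuous for $Q_0$.

> For each good fork $u\ne h_i$ of $Q_i$, the word $\operatorname{link}(u)$ is a fork of $Q_i$, and $u$ stores a pointer to it.

For $i=0,\dots,n-2$, insert $w_{i+1}$ as follows.

1. **Climb** from $h_i$ to its nearest good proper ancestor $v$, and jump to $\operatorname{link}(v)$. If there is no such ancestor, go to the root.
2. **Descend.** At a fork with place $(d,r)$, select the child indicated by the test $s_{i+1}[d]>r$. Let this child have place $(d',r')$ and stored index $j$. Compare $s_{i+1}[e]$ with $s_j[e]$ for $e=\max(d,d_i-1),\dots,d'$ (a possibly empty range), stopping at the first mismatch.
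   - If there is a mismatch $e$, and the place $(e,\min(s_{i+1}[e],s_j[e]))$ strictly precedes $(d',r')$, split the edge at that place. This creates $h_{i+1}$. Attach the new leaf and go to step 3.
   - Otherwise, move to the child and repeat step 2.
3. **Link.** If $h_i$ is good, point it to the fork with place $(d_i-1,r_i)$ among those visited or created in step 2.

**Correctness.** For $i\ge1$ we have $h_i=\operatorname{lcp}(w_i,w_p)$ for some $p<i$, and $h_i$ is nonempty. So $\operatorname{link}(h_i)$ is a prefix of both $w_{i+1}$ and $w_{p+1}$, and the latter word is already present. Therefore

$$
d_{i+1}\ge d_i-1, \tag{7}
$$

which also holds trivially for $i=0$.

Step 1 ends at a fork that is a prefix of $w_{i+1}$. Suppose step 2 is at such a fork. If the selected child is also a prefix of $w_{i+1}$, then no mismatch yields a place before $(d',r')$, and we correctly move down. Otherwise $h_{i+1}=\operatorname{lcp}(w_{i+1},w_j)$ lies inside the selected edge. The first difference between $s_{i+1}$ and $s_j$ is then at index $d_{i+1}$, where $d\le d_{i+1}\le d'$. By (7) this index is in the range compared, so the edge is split at the right place.

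If $h_i$ is good, Lemma 3 shows that $\operatorname{link}(h_i)=\operatorname{lcp}(w_{i+1},w_{p+1})$ is a fork of $Q_{i+1}$ on the path to $w_{i+1}$. It is not above the start of the descent, because links preserve the order of places. Step 3 therefore finds it and restores the invariant.

**Running time.** Let $D_i$ be the depth of $h_i$ in $Q_i$, that is, its number of proper ancestors. The climb takes $O(b_i+1)$ time.

At least $D_i-b_i$ proper ancestors of $h_i$ are good. Their links are distinct forks of $Q_i$ on the path from the root to the start of the descent. The descent thus starts at depth at least $D_i-b_i-1$, and it ends at depth $D_{i+1}$. So the number $E_i$ of edges it examines satisfies

$$
E_i\le D_{i+1}-D_i+b_i+1 .
$$

All compared indices lie between $d_i-1$ and $d_{i+1}$. On each edge, only the index $d$ can have been compared earlier in the same descent. The number of comparisons is therefore at most

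$$
d_{i+1}-d_i+2+E_i .
$$

Step 3 takes $O(E_i)$ time. When these bounds are summed over $i$, the differences telescope. Since $D_i,d_i\le n+1$, the total time is $O(n+\sum_i b_i)$, which is $O(n)$ by Lemma 4. The final trie has $2n+1$ nodes, so the space is also $O(n)$.

**Returning from bits to symbols.** Consider the forks whose whole symbols spell a given string $y$. They differ only in their number of trailing ones, so they form a path in $Q_{n-1}$. There is at least one such fork exactly when $y$, as a prefix of the strings $s_i$, has two different next symbols.

Contract each of these paths, by contracting every edge whose endpoints have the same $d$. In $O(n)$ time this gives the compacted trie of the $s_i$, with the children of each node listed in increasing order of first symbol. An edge from place $(d,r)$ to a node with place $(d',r')$ and index $j$ has label $s_j[d..d'-1]$.

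### 4.3 Queries

By Lemma 1 and (3), $P[1..m]$ occurs at position $i+1$ exactly when $\lambda_P$ is a prefix of $s_i$. Follow $\lambda_P$ from the root. At each node, scan the children in order until the wanted symbol is reached or exceeded, or the list ends.

If the search succeeds, take the first node at or below its endpoint. Its stored index gives one occurrence, and its leaves give all occurrences in $O(\mathit{occ})$ time. It remains to show that the scans skip only $O(m)$ children.

At most one child per node starts with the end marker. Suppose that, after matching $d-1$ symbols, we skip a child with first symbol $a$, where $1\le a<\lambda_P[d]$. Put $t=d-a\ge1$. This child comes from a substring $W$ of length $d$ with

$$
W[1..d-1]\approx P[1..d-1]\quad\text{and}\quad\lambda_W[d]=a.
$$

Thus $W[t]\le W[d]<W[e]$ for $t<e<d$. The two matching prefixes have the same array $\rho$ by Lemma 1, so also $P[t]\le P[e]$ for $t<e<d$. On the other hand, $a<\lambda_P[d]$ gives $P[t]>P[d]$. Hence $\rho_P[t]=a$.

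So $t$ determines both $a$ and $d$, and at most $m$ such children are skipped in the whole search. This completes the **proof of (C)**. ∎

## 5. Many patterns

**Proof of (D).** Use the blocks of Section 3, with $m$ now the total length of the patterns. For each block, build its Cartesian suffix tree, search for all $k$ patterns, and mark the node returned by each successful search. One traversal finds the leaves at or below a marked node. Report those that correspond to the first $m$ positions of the block.

By (C), each block takes $O(m)$ time and space, and there are $\lceil n/m\rceil$ blocks.

To list all pairs, traverse the subtree found for each pattern separately, again reporting only the first $m$ positions. Each occurrence lies in at most two blocks, so the extra cost is $O(1)$ per pair. ∎
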